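\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemm}[defi]{Lemma}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\rem}{\noindent{\bf Remark. }}
\newcommand{\cqfd}{\hfill$\Box$}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\card}{\operatorname{Card}}

\title{A direct proof of the structure theorem\\ for flat geodesic laminations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract:} Morzadec classified the geodesic laminations of a compact half-translation surface by comparing them with hyperbolic laminations, whose classification was known. We give a short, self-contained proof of his theorem that stays on the flat surface. The singular leaves are words in a finite alphabet, and two leaves that merge must follow one of finitely many extremal rays until they part. It follows that a leaf cannot join a minimal set, follow it for a long time and then leave it. Compactness then gives the classification.\footnote{Keywords: geodesic lamination, half-translation structure, saddle connection, subshift. AMS codes: 30F30, 37B10, 37E35, 53C22.}

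\section{Introduction.}

The purpose of this note is to give an elementary proof of Morzadec's structure theorem for geodesic laminations on half-translation surfaces (see \cite[\S 6]{Mor13}).

Let $\Sigma$ be a compact, connected, orientable surface, possibly with boundary, carrying a {\it half-translation structure}: a locally $\CAT(0)$ flat metric with cone points and with holonomy in $\{\pm\Id\}$ (see Section \ref{structures}). The boundary at infinity of its universal cover is cyclically ordered. Two local geodesics are {\it interlaced} if the four endpoints of some pair of lifts are distinct and alternate in this order. Local geodesics $\RR\to\Sigma$ are taken up to a change of origin, and the quotient of the compact-open topology is called the {\it geodesic topology}.

\begin{defi}{\rm(\cite{Mor13})}
A flat lamination is a non-empty set $\Lambda$ of local geodesics $\RR\to\Sigma$, its leaves, which is closed in the geodesic topology and stable under reversal of orientation, and in which no two leaves, distinct or not, are interlaced.
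\end{defi}

\begin{theo}{\rm(\cite{Mor13})}\label{main}
A flat lamination of $\Sigma$ consists of finitely many cylinder components, finitely many minimal components (of recurrent type, of finite graph type, or pairs of opposite periodic leaves), and finitely many isolated leaves, each end of which terminates in one of these components.
\end{theo}

A cylinder component is a family of parallel periodic leaves. A component of recurrent type fills a domain of $\Sigma$ with parallel dense leaves, while one of finite graph type lives on finitely many saddle connections and has no periodic ray. An end terminates in a component when it eventually coincides with a leaf of that component, or with the boundary of its cylinder. Section \ref{components} has the precise definitions.

The proof in \cite{Mor13} (see also the survey \cite{Mor15}) associates a hyperbolic lamination to $\Lambda$, applies the structure theorem for hyperbolic laminations (see \cite[Th.~I.4.2.8]{CEG}), and carries each piece back to the flat metric. The way back requires the periodicity of flat strips, Dankwart's results on asymptotic rays \cite{Dan10} and the trajectory structure of quadratic differentials \cite{Str84}. Of these ingredients we keep only the last, and we include its short classical proof. We assume only the Gauss--Bonnet formula and the basic facts on flat geodesics recalled in Section \ref{structures}. The other ingredients are replaced by three brief arguments on words (Section \ref{coding}). Since the letters are actual pieces of leaves, rays with the same code are equal, so no study of asymptotic rays is needed.

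Two ideas of Section \ref{regular} come from \cite{Mor13}: bounding the number of saddle connections by the Euler characteristic, and describing recurrent components by Levitt leaves. Coding laminations by words is classical (see for instance \cite{LN13}). Lemma \ref{extremal} is a variant of a known property of languages with an order condition (see Ferenczi, Hubert and Zamboni \cite[\S 1.2]{FHZ22}, where the lexicographic order also appears). Proposition \ref{subshift} is related to the theorem of Dolce and Perrin that irreducible eventually dendric shifts are minimal \cite[Cor.~7.5]{DP18}. We use none of these results.

\medskip

Section \ref{definitions} fixes the definitions. Section \ref{regular} deals with rays that avoid the singularities, and Section \ref{coding} with leaves that meet them. The theorem is proved in Section \ref{theorem}.

\section{Definitions.}\label{definitions}

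\subsection{Half-translation structures and crossings.}\label{structures}

A half-translation structure on $\Sigma$ is a Euclidean metric outside a finite set $Z$ of {\it singularities}, subject to three conditions. Each singularity is a cone point of angle $k\pi$, where the integer $k$ is at least $3$ in the interior and at least $2$ on the boundary. The holonomy lies in $\{\pm\Id\}$, so that unoriented {\it directions} are globally defined. The whole of $\partial\Sigma$ has a single direction. A geodesic is {\it singular} if it meets $Z$, and {\it regular} otherwise.

As in \cite[\S 6]{Mor13}, we assume $\chi(\Sigma)<0$, that is, $Z\neq\emptyset$. (Otherwise $\Sigma$ is a flat torus or cylinder. Geodesics that do not cross are then parallel, and there is a single component, cylindrical or recurrent.)

Let $S$ be $\Sigma$ if $\partial\Sigma=\emptyset$, and the double of $\Sigma$ otherwise. It is a closed half-translation surface. We orient it, and we take all sides and angles in $S$. Its local geodesics are the paths that are straight outside $Z$ and make angles at least $\pi$ on both sides at $Z$. The local geodesics of $\Sigma$ are those of $S$ that stay in $\Sigma$. The universal cover $\widetilde S$ is a $\CAT(0)$ plane, which its boundary at infinity compactifies to a closed disc (see \cite{BH99} for $\CAT(0)$ spaces). It contains $\widetilde\Sigma$ as a convex subset, and the cyclic order on $\partial_\infty\widetilde\Sigma$ is that of the circle $\partial_\infty\widetilde S$.

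From now on $\Lambda$ is a flat lamination of $\Sigma$. Two local geodesics {\it cross} if, for some choice of origins, they coincide on a compact interval of times, possibly a single point, and the second arrives from one side of the first and departs on the other side. We use the non-interlacing hypothesis only through the following fact:
\begin{center}
{\it two leaves of $\Lambda$, distinct or not, never cross.}
\end{center}
Indeed, suppose they do, and take lifts that coincide on this interval. By convexity they meet nowhere else, so the two remaining halves of the second lie on opposite sides of the first. The four endpoints are distinct, because distinct rays from one point of a $\CAT(0)$ space have distinct endpoints. Hence the leaves are interlaced.

\subsection{Components.}\label{components}

A {\it trajectory} is a maximal straight line in $S-Z$. It is a {\it saddle connection} if both its ends reach $Z$, and a {\it separatrix} if exactly one does. A {\it left Levitt leaf} is a local geodesic whose angle on the left is always $\pi$, and right Levitt leaves are defined likewise (see \cite{Lev83} and \cite[\S 4.3]{Mor13}). A Levitt leaf has constant direction, and each oriented trajectory extends to exactly one left and one right Levitt leaf.

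A {\it flat cylinder} is a locally isometric map $(\RR/c\ZZ)\times[0,h]\to\Sigma$, with $c,h>0$, which is injective on the interior. Its {\it parallels} are the periodic geodesics at heights $y\in[0,h]$, with both orientations. A {\it cylinder component} is the set, when non-empty, of all leaves that are parallels of a given maximal flat cylinder. It is closed.

A {\it minimal component} is a sublamination of $\Lambda$ containing no smaller one. It is of {\it finite graph type} if all its leaves have the same image, a finite graph, and none has a periodic ray. It is of {\it recurrent type} if it consists of all the non-periodic Levitt leaves of some direction contained in some domain $D$, and every ray of every leaf is dense in $D$. Here a {\it domain} is the closure of a connected open set, and is either the whole surface or bounded by periodic local geodesics.

An end of a leaf {\it terminates} in a minimal component if it shares a ray with a leaf of that component. It terminates in a cylinder component if it shares a ray with a boundary parallel of the maximal cylinder.

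\medskip

\rem The word ``non-periodic'' is implicit in the definition of recurrent type in \cite[\S 6]{Mor13}. It is needed because a periodic geodesic bounding $D$ may also bound a cylinder outside $D$.

\section{Behaviour of regular rays.}\label{regular}

\subsection{Cells of a direction.}

Let $\theta$ be a direction. A {\it $\theta$-ray} is an infinite ray contained in a trajectory of direction $\theta$. It is either periodic or injective. Only finitely many $\theta$-trajectories reach $Z$, and the $\theta$-trajectories near a closed one are closed. Remove from $S$ the set $Z$ and the saddle connections of direction $\theta$. We call the connected components of what remains the {\it $\theta$-cells}, and we always consider a cell together with its direction. A $\theta$-cell is an open union of $\theta$-trajectories. Every $\theta$-ray lies in a $\theta$-cell, and every point of a $\theta$-cell is the origin of a $\theta$-ray.

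The next lemma and its proof are classical (see \cite[\S 11]{Str84} and \cite[\S 1]{MT02}).

\begin{lemm}\label{cells}
A $\theta$-cell $U$ is either {\rm cylindrical}, meaning that it is an open cylinder foliated by closed $\theta$-trajectories, or {\rm minimal}, meaning that every $\theta$-ray in $U$ is injective and dense in $U$.
\end{lemm}

\dem We first show that an injective $\theta$-ray $r$ returns to every perpendicular compact segment $I\subset S-Z$ having $r(0)$ as an endpoint. Suppose that it does not, and push the points of $I$ parallel to $r$. Only finitely many of them hit $Z\cup\partial I$ before hitting the interior of $I$, as one sees by following backwards the finitely many $\theta$-germs at $Z\cup\partial I$. So some non-degenerate compact subsegment $J\ni r(0)$ contains no such point. Until it meets $I$ again, $J$ sweeps out a rectangle that covers each point of $S$ at most twice, once in each sense. The area of $S$ is finite, so there is a first time at which $J$ meets $I$ again. At that time it is parallel to $I$ and avoids $\partial I$, so it is contained in $I$. Thus $r$ does return.

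Now suppose that $U$ contains an injective $\theta$-ray $r$, and let $F$ be the set of points of $U$ at which $r(t)$ accumulates as $t\to+\infty$. It is closed in $U$, it is a union of non-closed $\theta$-trajectories, and it contains $r(0)$ by the first paragraph. If $F$ were not open, some perpendicular segment $I\subset U$ would meet $F$ only at one endpoint. A $\theta$-ray from this endpoint is injective and stays in $F$, so it could not return to $I$. Hence $F=U$. In particular all $\theta$-rays in $U$ are injective, the argument applies to each of them, and $U$ is minimal.

Otherwise all $\theta$-trajectories in $U$ are closed. Being connected and non-compact, $U$ is then an open cylinder.\cqfd

\medskip

We say that a $\theta$-cell is {\it occupied} if it contains a $\theta$-ray which is part of a leaf of $\Lambda$.

\begin{lemm}\label{finite}
{\rm(1)} There are finitely many occupied cells. The regular periodic leaves are parallels of finitely many flat cylinders of $\Sigma$.

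\noindent{\rm(2)} Only finitely many separatrices and saddle connections are contained in leaves.
\end{lemm}

\dem (1) By Lemma \ref{cells}, if $r$ is a $\theta$-ray in a $\theta$-cell $U$, then
\begin{equation}\label{transverse}
\text{every trajectory of another direction that meets $U$ crosses $r$.}
\end{equation}
Suppose that two distinct cells $U,U'$, occupied by rays $r,r'$, have a common point. Their directions $\theta,\theta'$ then differ. The $\theta'$-trajectory through that point stays in $U'$ and crosses $r$. So $r$ meets $U'$, and its trajectory, which is part of a leaf, crosses $r'$. This is impossible, so occupied cells are pairwise disjoint.

The $\theta$-germs cut a small disc around each singularity into sectors of angle $\pi$. Every $\theta$-cell contains one of these sectors, because its frontier is non-empty and a cell adjacent to a saddle connection runs along it up to its endpoints. Hence the number of occupied cells is at most the sum of the cone angles of $S$ divided by $\pi$.

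The regular periodic leaves lie in the occupied cylindrical cells. No leaf crosses $\partial\Sigma$, so by \eqref{transverse} such a cell meets $\partial\Sigma$ only along finitely many of its own closed trajectories. These cut it into finitely many cylinders.

(2) A separatrix contained in a leaf occupies its cell. By (1), such separatrices have finitely many directions, so they are finite in number.

Next take $n$ distinct saddle connections contained in leaves. They do not cross, so they are the edges of a graph embedded in $S$ with vertex set $Z$. A face which is a disc has at least three sides by the Gauss--Bonnet formula, so there are at most $2n/3$ such faces. The other faces have non-positive Euler characteristic. Thus $\chi(S)\leqslant\card Z-n+2n/3$, which bounds $n$.\cqfd

\subsection{Components of recurrent type.}

\begin{lemm}\label{recurrent}
Let $U$ be an occupied minimal $\theta$-cell. The set $\Lambda_U$ of Levitt leaves of direction $\theta$ that meet $U$ is a minimal component of $\Lambda$ of recurrent type. Every $\theta$-ray in $U$ is a ray of one of its leaves.
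\end{lemm}

\dem The last assertion holds because trajectories extend to Levitt leaves. Let $D$ be the closure of $U$, and let $P$ be the set of non-periodic Levitt leaves of direction $\theta$ contained in $D$. For a $\theta$-ray $r$ in $U$, let $\omega(r)$ be the closed set formed by the limits of $r(t_n+\cdot)$ with $t_n\to+\infty$ and by their opposites. We show that
$$P\subset\Lambda_U\subset\omega(r)\subset P.$$

By uniqueness of extensions, a Levitt leaf that runs twice through the same oriented saddle connection is periodic. So both ends of an element of $P$ are $\theta$-rays. They lie in $U$, since no other $\theta$-cell meets $D$. This gives the first inclusion.

Each compact piece of a Levitt leaf borders, on the side of the angles $\pi$, a thin immersed rectangle whose other points are regular. Hence parallel trajectories that approach a regular point of the leaf from this side converge to the leaf, and they are eventually closed if the leaf is periodic. Since every subray of $r$ is dense in $U$, the second inclusion follows. For the third, let $\ell=\lim r(t_n+\cdot)$, with the origin chosen so that $\ell(0)\notin Z$. As $r$ is injective, a subsequence of $r(t_n)$ approaches $\ell(0)$ strictly from one side of the $\theta$-trajectory through $\ell(0)$. So $\ell$ is the Levitt extension of this trajectory for that side. It lies in $D$, and it is not periodic since $r$ is not.

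Thus $\Lambda_U=P=\omega(r)$ for every $r$. Taking $r$ in a leaf of $\Lambda$ shows that $\Lambda_U$ is a sublamination of $\Lambda$. Taking $r$ in an arbitrary leaf of $\Lambda_U$ shows that it is minimal. The ends of its leaves are dense in $D$ by Lemma \ref{cells}.

Finally, the frontier of $D$ is made of the saddle connections of direction $\theta$ that have $U$ on exactly one side. At each singularity they have an even number of germs, separated by positive multiples of $\pi$, so they join up into periodic local geodesics. Hence $D$ is a domain.\cqfd

\section{Coding of the singular leaves.}\label{coding}

Let $A$ be the set of oriented saddle connections and oriented separatrices contained in leaves. It is finite by Lemma \ref{finite}. A {\it subshift} is a closed shift-invariant subset $M$ of $A^\ZZ$. It is {\it minimal} if it is minimal among non-empty subshifts. A finite or one-sided infinite word {\it occurs in $M$} if it is a block of consecutive letters of an element of $M$. By compactness, an infinite word occurs in $M$ as soon as all its finite blocks do. We write $x_I$ for the block of $x$ indexed by an interval $I$.

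The singularities cut a singular leaf into a sequence of letters of $A$. In each direction this sequence either goes on forever or stops with a separatrix, and in the second case we repeat that separatrix forever. The result is an element of $A^\ZZ$, defined up to shift, which determines the leaf. We call it the {\it code} of the leaf. Let $X$ consist of all codes, together with the constant sequences $s^\infty$ for the separatrices $s\in A$.

The set $X$ is a subshift. Indeed, let $x$ be a limit of codes which is not one of the $s^\infty$. Some block $x_ix_{i+1}$ is not a repeated separatrix. Put the origin of the approximating leaves at the singularity between these two letters. On each compact interval of times, the leaves are then eventually all equal. So they converge, and their limit is a leaf with code $x$.

\subsection{Extremal rays.}

\begin{lemm}\label{extremal}
There is a finite set $E$ of right-infinite words occurring in $X$ with the following property. Let $w$ be a non-empty word, finite or right-infinite. If $aw$ and $a'w$ occur in $X$ for two letters $a\neq a'$, then $aw$ is a prefix of an element of $E$ (so $aw\in E$ if $w$ is infinite).
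\end{lemm}

\dem A separatrix oriented towards $Z$ is preceded only by itself, so it cannot be the first letter of $w$. A separatrix $b$ oriented away from $Z$ is followed only by itself, so we settle the case where $w$ starts with such a letter by putting in $E$ the words $abbb\cdots$ that occur in $X$.

Now let $b$ be a saddle connection. We order the right-infinite words that start with $b$ and occur in $X$: we set $u<v$ if $v$ departs on the left of $u$ at the singularity where they part. This is a lexicographic order. So the words with a given prefix form an interval, and every non-empty closed set has a least and a greatest element. For each $ab$ occurring in $X$, let $m_-$ and $m_+$ be the least and the greatest of the words $u$ starting with $b$ such that $au$ occurs in $X$. We put $am_-$ and $am_+$ in $E$.

Suppose that $w$ starts with $b$, and extend $aw$ and $a'w$ to right-infinite words $au$ and $a'u'$ occurring in $X$. The letters $a$ and $a'$ reach the origin of $b$ along different germs. Say that $a'$ arrives from the left of the path $ab$. A leaf containing $a'u'$ does not cross a leaf containing $am_+$, so it cannot depart on its right. Therefore
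$$u\leqslant m_+\leqslant u'.$$
Since $u$ and $u'$ start with $w$, so does $m_+$. If $a'$ arrives from the right, then $u'\leqslant m_-\leqslant u$ in the same way.\cqfd

\medskip

Since $\Lambda$ is stable under reversal, there is also a finite set $E'$ of left-infinite words with the mirror property: if $wb$ and $wc$ occur in $X$, with $w$ non-empty and $b\neq c$, then $wb$ is a suffix of an element of $E'$. The rest of this section uses nothing about $X$ except the existence of $E$ and $E'$.

\subsection{Minimal subshifts.}

\begin{lemm}\label{trap}
For every subshift $M\subset X$ there is an integer $N=N(M)\geqslant1$ with the following property. If $x\in X$ has a block $x_{[i,j]}$ of length $N$ that occurs in $M$, then $x_{(-\infty,j]}$ or $x_{[i,+\infty)}$ occurs in $M$.
\end{lemm}

\dem As $E$ and $E'$ are finite, we can choose $N$ so large that, for all letters $a,b$:

\smallskip
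\noindent$\bullet$~ if $au\in E$ and the prefix of length $N$ of $u$ occurs in $M$, then $u$ occurs in $M$;

\noindent$\bullet$~ if $vb\in E'$ and the suffix of length $N$ of $v$ occurs in $M$, then $v$ occurs in $M$.
\smallskip

If the conclusion fails, then $x_{[i,j]}$ lies in a maximal block $w$ of $x$ occurring in $M$, and $w$ is finite. So $x$ has a block $awb$ such that neither $aw$ nor $wb$ occurs in $M$.

The word $w$ extends to the left in $M$, necessarily by a letter other than $a$. So $E$ contains a word $awc\cdots$, where $c$ is a letter. By the choice of $N$, the word $wc$ occurs in $M$, whence $c\neq b$. Now $awb$ and $awc$ both occur in $X$, so $E'$ contains a word $\cdots awb$. By the choice of $N$ again, $aw$ occurs in $M$, a contradiction.\cqfd

\begin{prop}\label{subshift}
The subshift $X$ contains finitely many minimal subshifts. If $K$ is their union, then $X-K$ consists of finitely many orbits, and every $x\in X$ has a left-infinite block and a right-infinite block that occur in $K$.
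\end{prop}

\dem The orbit closure of any $x\in X$ contains a minimal subshift $M$, so $x$ has a block of length $N(M)$ that occurs in $M$. For a given $M$ and a given position of the block, this is an open condition on $x$. By compactness, there are minimal subshifts $M_1,\dots,M_k$ and an integer $L$ such that every $x\in X$ has such a block, for one of the $M_i$, inside $x_{[-L,L]}$. Put $K=M_1\cup\dots\cup M_k$. By Lemma \ref{trap} and shift invariance, for all $x\in X$ and $n\in\ZZ$,
\begin{equation}\label{dichotomy}
x_{(-\infty,n]}\ \text{ or }\ x_{[n+2L,+\infty)}\ \text{ occurs in }K.
\end{equation}
In particular every orbit closure meets $K$, so the $M_i$ are the only minimal subshifts.

Let $x\in X-K$. Some finite block of $x$ does not occur in $K$. So only the first alternative of \eqref{dichotomy} holds for $n$ near $-\infty$, and only the second for $n$ near $+\infty$. Hence there are a greatest $p$ such that $x_{(-\infty,p)}$ occurs in $K$ and a least $q$ such that $x_{(q,+\infty)}$ occurs in $K$. These two words extend in $K$ by letters other than $x_p$ and $x_q$ respectively, so
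$$x_{(-\infty,p]}\in E'\qquad\text{and}\qquad x_{[q,+\infty)}\in E.$$

It remains to bound $|p-q|$ independently of $x$, for then only finitely many $x$ are possible up to shift. Taking $n=p$ in \eqref{dichotomy} gives $q<p+2L$. If $q<p$, then $x_{[q,p)}$ occurs in $K$ and is a prefix of $x_{[q,+\infty)}$, an element of $E$ which does not occur in $K$. Since $E$ is finite, such prefixes have bounded length.\cqfd

\section{Structure theorem for flat geodesic laminations.}\label{theorem}

We can now prove Theorem \ref{main} in its precise form.

\begin{theo}
The lamination $\Lambda$ is the union of

\smallskip
\noindent$\bullet$~ finitely many cylinder components;

\noindent$\bullet$~ finitely many minimal components, each of which is of recurrent type, of finite graph type, or a pair of opposite periodic leaves that are not parallels of any flat cylinder;

\noindent$\bullet$~ finitely many leaves, isolated in the geodesic topology, each end of which terminates in one of these components.
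\end{theo}

\dem Let $M$ be a minimal subshift of $X$. If a separatrix $s$ occurs in $M$, then $s^\infty\in M$, so $M=\{s^\infty\}$. Otherwise, let $\Lambda_M$ be the set of leaves coded by $M$ and of their opposites. It is closed, because the parametrized leaves coded by $M$ form a continuous image of the compact set $\{(x,t):x\in M,\ 0\leqslant t\leqslant\operatorname{length}(x_0)\}$. By minimality, every finite word occurring in $M$ appears in every element of $M$. So each leaf of $\Lambda_M$ runs through each compact segment of every other one, up to orientation. Hence $\Lambda_M$ is a minimal component, and all its leaves have the same image, a finite graph. If one of them has a periodic ray, then $M$ contains a periodic orbit and is equal to it, so $\Lambda_M$ is a pair of opposite periodic leaves. If not, $\Lambda_M$ is of finite graph type.

By Lemma \ref{finite} and Proposition \ref{subshift}, finitely many cylinder components suffice to contain all regular periodic leaves and all those $\Lambda_M$ that consist of parallels of a flat cylinder. Let $\Lambda_0$ be the union of these cylinder components, of the other $\Lambda_M$, and of the components $\Lambda_U$ of Lemma \ref{recurrent}. It is a finite union of components of the required kinds, so it is closed.

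A regular leaf occupies a cell, cylindrical or minimal, so it belongs to $\Lambda_0$. A singular leaf whose code lies in $K$ belongs to some $\Lambda_M$, hence to $\Lambda_0$. By Proposition \ref{subshift}, the set $\Lambda-\Lambda_0$ is therefore finite.

Consider an end of a leaf of $\Lambda-\Lambda_0$. By the same proposition, it is coded by an infinite word occurring in a minimal subshift $M$. If $M=\{s^\infty\}$, the end runs along the separatrix $s$. The cell $U$ of $s$ is occupied, and it is minimal because $s$ is not closed. So the end terminates in $\Lambda_U$, by Lemma \ref{recurrent}. Otherwise the end shares a ray with a leaf of $\Lambda_M$. If this leaf is a parallel of one of our maximal cylinders, it is a boundary parallel, since it is singular. In every case, the end terminates in one of the components and shares a ray with a leaf of $\Lambda_0$.

It follows that for every $\ell\in\Lambda-\Lambda_0$, all limits of $\ell(t_n+\cdot)$ with $|t_n|\to+\infty$ lie in $\Lambda_0$. So $\Lambda_0\cup\{\ell\}$ is closed. The complement in $\Lambda$ of a leaf of $\Lambda-\Lambda_0$ is the union of $\Lambda_0$ and finitely many such sets. It is thus closed, and the leaf is isolated.\cqfd

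\end{document}
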